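\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\KDI}{K_{\mathrm{cDI}}}

\title{Computational Device-Independent Key Agreement\\ at Trusted-Device Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
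Device-independent conference key agreement (DI-CKA) needs no non-signaling assumption if the untrusted device cannot solve the Learning With Errors (LWE) problem during the execution. The known protocol, due to Chakraborty, has a reported noise tolerance of at most about $10^{-10}$. Under the same hardness assumption, and with the same honest quantum operations, we attain the key rate of multiparty BB84 with trusted devices. For two parties the tolerated error rate is $11\%$. We then prove that for every distillable multipartite state, the computational device-independent key capacity equals the distillable key with trusted devices, which no protocol can exceed. Security is everlasting and holds against coherent attacks, with an explicit finite-size key length.

The main step is to determine exactly how much entropy is certified by the preimage and equation tests of Brakerski et al. That entropy is a divergence between the state of the device and the same state after a preimage measurement. By the adaptive hardcore bit property, the equation test distinguishes these two states.
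\end{abstract}

\section{Introduction}

In device-independent (DI) key distribution, users obtain a secret key from quantum equipment that they do not trust~\cite{ABG}. Conference key agreement extends the task to Alice and $N-1$ Bobs~\cite{RMW}. The usual evidence of secrecy is a Bell violation, which is meaningful only if the components of the device cannot signal to each other.

\paragraph{Computational device independence.}
Brakerski, Christiano, Mahadev, Vazirani, and Vidick (BCMVV)~\cite{BCMVV} used LWE to certify randomness from a single quantum polynomial-time (QPT) device. Metger et al.~\cite{MDCA} obtained two-party key distribution with communicating components, at a rate close to $1/128$ for nearly perfect IID devices. Chakraborty~\cite{Cha} recently gave an $N$-party protocol secure against coherent attacks, building on the entropy bound of Merkulov and Arnon~\cite{MA}.

\paragraph{The cost in rate.}
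The rate certified in~\cite{Cha} vanishes when a fraction of about $10^{-12}$ of the tests fail. That protocol also aborts on a single invalid preimage in a generation round. Trusted devices, by comparison, tolerate an error rate of $11\%$ in BB84~\cite{SP}. We ask whether such a loss is necessary.
\begin{quote}
\emph{How much key must the users give up when trusted devices are replaced by an untrusted, internally communicating QPT device?}
\end{quote}
For every state from which entanglement can be distilled, we show that the asymptotic loss is zero.

\subsection{Our Results}

\paragraph{Setting.}
We use the model of~\cite{MDCA,Cha}. The users are classical and have authenticated public channels. A dishonest apparatus is one QPT machine with quantum memory. It may be entangled with an unbounded eavesdropper, Eve, but has no channel to her. Honest components use shared states, local operations, and public messages relayed by the users. Below, $h$ is the binary entropy.

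\begin{theorem}[Main result, informal]
Assume that LWE is hard for QPT algorithms with quantum advice. For every $N\ge2$, Protocol~\ref{prot} has the following properties.
\begin{enumerate}
\item \emph{Everlasting security against coherent attacks.} It is correct and statistically secret against every QPT device, with the key length in Theorem~\ref{thm:main}.
\item \emph{The BB84 rate.} Suppose the honest components share noisy GHZ states with parity error rate $Q_X\le1/2$ and Alice--Bob bit error rates $Q_j$. With one claw-free evaluation per round and single-qubit measurements by the Bobs, it attains every rate below
\[
1-h(Q_X)-\max_j h(Q_j)
\]
(Corollary~\ref{cor:bb84}).
\item \emph{Optimality.} With collective local operations on copies of a distillable state $\rho$, it attains every rate below the trusted-device distillable key $K(\rho)$. No protocol exceeds $K(\rho)$ (Theorem~\ref{thm:capacity}).
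\end{enumerate}
\end{theorem}

\paragraph{Contributions.}
Three results lead to this theorem.
\begin{enumerate}
\item \textbf{Exact single-round entropy (Sections~\ref{sec:ahb} and~\ref{sec:single}).} Let the BCMVV preimage and equation tests succeed with probabilities $\omega_p$ and $\omega_e$. Up to negligible terms, the least possible entropy of the preimage outcome given Eve is
\[
\omega_p\Bigl[1-h\Bigl(\frac{1-\omega_e}{\omega_p}\Bigr)\Bigr]\qquad\text{if }\omega_p+2\omega_e>2,
\]
and zero otherwise. We prove the corresponding formula for blocks of $m$ bits.
\item \textbf{A closed-form key length (Section~\ref{sec:multi}).} Each valid preimage earns a fixed number of bits and each failed test costs a fixed number. A constant fraction of invalid preimages is tolerated.
\item \textbf{The key capacity (Section~\ref{sec:capacity}).} We convert any trusted key-distillation protocol for a distillable state into a computational DI protocol of the same asymptotic rate. This includes states whose key far exceeds their distillable entanglement.
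\end{enumerate}

\paragraph{Scope and limitations.}
As in~\cite{Cha}, the users are honest and the device must be kept from signaling to Eve. Coherent evaluation of a claw-free function remains expensive. The capacity theorem is asymptotic, takes $N$ fixed, and needs quantum memory in every honest component. Its distillability hypothesis cannot simply be removed (Remark~\ref{rem:ppt}).

\subsection{Technical Overview}

\paragraph{Step 1: a measured device fails half of the tests.}
Suppose first that preimages are always valid. Let $\phi$ be the state of the device after it commits to an image, and let $\bar\phi$ be that state after a preimage measurement. The adaptive hardcore bit (AHB) property implies that $\bar\phi$ passes the equation test with probability at most about $1/2$.

\paragraph{Step 2: entropy as a divergence.}
If Eve purifies $\phi$, the entropy of the preimage outcome given Eve is the relative entropy $D(\phi\|\bar\phi)$~\cite{Coles}. Apply the equation test to both states. Data processing gives $D(\phi\|\bar\phi)\ge1-h(\omega_e)$ for $\omega_e\ge1/2$, up to a negligible term. The proofs in~\cite{MA,Cha} instead show that two measurements are nearly complementary on most Jordan blocks, and this causes their large loss. To handle invalid preimages exactly, we give the valid and invalid parts of $\bar\phi$ different weights.

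\paragraph{Step 3: many rounds.}
We carry out Step~2 for a R\'enyi divergence. The resulting inequality multiplies over rounds, whatever the device remembers.

\paragraph{Step 4: reaching the trusted rate.}
The honest components run a trusted protocol coherently, and Alice's component commits to her key register. Since the key is secret, the other registers jointly determine the outcome of a Hadamard measurement on that register. In a test round they are teleported to Alice's component. Soundness survives this cooperation because the commitment precedes the challenge. Tests are rare, so the teleportation has vanishing cost.

\subsection{Related Work}

\paragraph{Computational device independence.}
Our protocol modifies that of~\cite{Cha}, which introduced the GHZ-correlated claw state and the collective parity test. The commitment to an arbitrary qubit is Mahadev's~\cite{Mah}. Comparing a device with its measured version goes back to~\cite{BCMVV}. Mahadev, Vazirani, and Vidick~\cite{MVV} use this comparison to bound the imbalance between preimage probabilities. Later work certifies randomness through computational CHSH tests~\cite{CBI} and from weaker assumptions~\cite{SHC,MAv}. To our knowledge, neither the exact entropy tradeoff nor trusted-device key rates were known in this model.

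\paragraph{Key distribution under other trust assumptions.}
The multiparty BB84 rate is due to Grasselli, Kampermann, and Bru\ss~\cite{GKB}. Routed Bell tests can also reduce DI security to device-dependent security, but they rely on non-signaling~\cite{BKS}. The coherent description of key distillation comes from the theory of private states~\cite{HHHO}. Teleporting a small test sample is an idea of Horodecki, Leung, Lo, and Oppenheim~\cite{HLLO}, who used it with trusted devices.

\paragraph{R\'enyi methods.}
Our induction over rounds follows Miller and Shi~\cite{MS} and the quantum estimation factors of Knill, Zhang, and Fu~\cite{KZF}; see also~\cite{AHT}. The new ingredient there is an explicit estimation factor derived from the AHB property.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:meas} give the tools and describe one round. Section~\ref{sec:protocol} states the protocol and the two main theorems, which are proved in Sections~\ref{sec:ahb}--\ref{sec:capacity}. Section~\ref{sec:noise} evaluates the rates under noise.

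\section{Preliminaries and Security Definition}\label{sec:prelim}

We write $\log$ for the base-two logarithm and $\lambda$ for the security parameter. Hilbert spaces are finite dimensional, with no bound on Eve's dimension. Negative powers of operators are taken on the support.

\subsection{Security definition}

\begin{definition}
Let $\Omega$ be the event that the protocol accepts, $K_1,\dots,K_N$ the $\ell$-bit keys, $C$ the public transcript, and $E$ Eve's system. Alice is party $1$. Let $\rho^\Omega$ be the subnormalized state on $\Omega$ and $\tau$ the uniform state. The protocol is $\varepsilon_{\rm corr}$-\emph{correct} if $\Pr[\Omega\wedge\exists j:K_j\ne K_1]\le\varepsilon_{\rm corr}$. It is $\varepsilon_{\rm sec}$-\emph{secret} if
\[
\tfrac12\|\rho^\Omega_{K_1CE}-\tau_{K_1}\otimes\rho^\Omega_{CE}\|_1\le\varepsilon_{\rm sec}.
\]
Its \emph{completeness error} for a given honest device is $\Pr[\neg\Omega]$.
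\end{definition}

\subsection{Noisy trapdoor claw-free functions}

A noisy trapdoor claw-free (NTCF) family~\cite{BCMVV} has an efficient generator of keys and trapdoors $(k,\td)$. For $b\in\{0,1\}$ and $x\in\mathcal X\subseteq\{0,1\}^w$ it specifies distributions $f_{k,b}(x)$ and $f'_{k,b}(x)$ on a finite set of images. We use the following properties, in which $\eta_H$ and $\eta_G$ are negligible.
\begin{enumerate}
\item For fixed $b$, the $f_{k,b}(x)$ have disjoint supports. The \emph{claws}, meaning the pairs $(x_0,x_1)$ with $f_{k,0}(x_0)=f_{k,1}(x_1)$, form a perfect matching.
\item Given $\td$ and $y$, an efficient deterministic algorithm returns a pair $(x_0(y),x_1(y))$ or fails. It returns the claw $(x_0,x_1)$ whenever $y$ is in the support of $f_{k,b}(x_b)$ or $f'_{k,b}(x_b)$ for some $b$.
\item Call $(b,x)$ \emph{valid} for $y$ if $f'_{k,b}(x)(y)>0$. Validity is efficiently decidable without $\td$.
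\item An efficient circuit $\Samp_{k,b}$ prepares $|\mathcal X|^{-1/2}\sum_{x,y}\sqrt{f'_{k,b}(x)(y)}\,|x,y\rangle$. Moreover, for uniform $x$,
\[
\E_x\sum_y\sqrt{f_{k,b}(x)(y)f'_{k,b}(x)(y)}\ge1-\eta_H.
\]
\item There are sets $G_{k,b,x}\subseteq\{0,1\}^w$ of density at least $1-\eta_G$, efficiently decidable with $\td$. A string $d$ is \emph{admissible} for $(x_0,x_1)$ if $d\in G_{k,0,x_0}\cap G_{k,1,x_1}$.
\end{enumerate}
For $v\in\{0,1\}$, let $H_k^v$ consist of the tuples $(b,x_b,d,u)$ for which $(x_0,x_1)$ is a claw, $d$ is admissible, and $u\oplus d\cdot(x_0\oplus x_1)=v$.

\begin{assumption}[Adaptive hardcore bit]\label{ass}
There is an NTCF family such that, for every QPT algorithm $\mathcal A$, some negligible $\eta$ satisfies
\[
\bigl|\Pr[\mathcal A(k,\varphi)\in H_k^0]-\Pr[\mathcal A(k,\varphi)\in H_k^1]\bigr|\le\eta(\lambda)
\]
for all polynomial-size advice states $\varphi$ independent of the freshly generated key $k$.
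\end{assumption}

This is the assumption made in~\cite{MA,Cha}. The construction of~\cite{BCMVV} satisfies it if LWE is hard with quantum advice. We make it throughout.

Define
\[
\Dec(y,d,u)=u\oplus d\cdot(x_0(y)\oplus x_1(y)),
\]
with value $\perp$ if inversion fails, $d$ is inadmissible, or the answer has the wrong format. If $(b,x)$ is valid for $y$, properties 1 and 2 give
\begin{equation}\label{eq:dec}
x=x_b(y),\qquad\text{and}\qquad (b,x,d,u)\in H_k^v\iff\Dec(y,d,u)=v.
\end{equation}

\subsection{Information-theoretic tools}

Fix $s\in(0,1)$ and put $\alpha=1+s$. For positive operators with the support of $A$ inside that of $B$, the sandwiched R\'enyi power is
\[
\cR(A\|B)=\Tr\bigl[(B^{-s/(2\alpha)}AB^{-s/(2\alpha)})^\alpha\bigr].
\]

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(a)] $\cR(A\|B)$ is nondecreasing in $A$. It does not increase when a channel is applied to both arguments.
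\item[(b)] $\cR(A\|B)\le\Tr[A^{1+s}B^{-s}]$.
\item[(c)] For every POVM $\{M_v\}$, $\Tr[A^{1-s}B^s]\le\sum_v(\Tr M_vA)^{1-s}(\Tr M_vB)^s$.
\item[(d)] If $A\le B$, then $\cR(A\|B)\le\Tr A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is eigenvalue monotonicity together with data processing for the sandwiched divergence. Part (b) is the Araki--Lieb--Thirring inequality, and (c) is data processing for the Petz divergence; see~\cite[Chapter~4]{Tom}. For (d), the operator $X=B^{-s/(2\alpha)}AB^{-s/(2\alpha)}$ satisfies $X\le B^{1/\alpha}$. Operator monotonicity gives $X^s\le B^{s/\alpha}$, so $\Tr X^{1+s}\le\Tr[XB^{s/\alpha}]=\Tr A$.
\end{proof}

\begin{lemma}[R\'enyi leftover hashing~\cite{Dup}]\label{lem:hash}
Let $\rho_{ZE}$ be a subnormalized state, classical on $Z$, and let $\sigma_E$ be a state whose support contains that of $\rho_E$. Let $K$ be an $\ell$-bit pairwise independent hash of $Z$ with seed $U$. Then
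\[
\tfrac12\|\rho_{KUE}-\tau_K\otimes\rho_{UE}\|_1\le\bigl(2^{s\ell}\,\cR(\rho_{ZE}\|I_Z\otimes\sigma_E)\bigr)^{1/\alpha}.
\]
\end{lemma}

The result in~\cite{Dup} is for normalized states and has a further prefactor that is at most one. Both sides scale linearly with $\rho$, which gives the form above.

\section{Commitments and Measurements}\label{sec:meas}

\subsection{The honest commitment}

To \emph{commit} to a qubit, Alice's component applies $\Samp_{k,b}$ controlled on the value $b$ of that qubit and measures the image $y$~\cite{Mah}. It can then measure the qubit and the preimage register in the computational basis, obtaining $(b,x)$, or in the Hadamard basis, obtaining $(u,d)$. Committing to one share of a GHZ state gives the state used in~\cite{Cha}. Put $\nu=2\eta_G+\sqrt{2\eta_H}$.

\begin{proposition}[Honest answers]\label{prop:honest}
The pair $(b,x)$ is always valid. The joint state of $b$ and any other systems is the one produced by measuring the original qubit in the computational basis. The joint state of $\Dec(y,d,u)$ and those systems is within trace distance $\nu$ of the one produced by measuring it in the Hadamard basis.
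\end{proposition}

\begin{proof}
The first two claims hold because $\Samp_{k,b}$ produces only valid pairs and is controlled by $b$. For the third, purify the input as $|0\rangle|\psi_0\rangle+|1\rangle|\psi_1\rangle$. Replacing $f'$ by $f$ changes the state by at most $\sqrt{2\eta_H}$ in trace distance, by property~4. Measuring $y$ then leaves $|0,x_0\rangle|\psi_0\rangle+|1,x_1\rangle|\psi_1\rangle$, where $(x_0,x_1)$ is the claw of $y$. The outcome $d$ is uniform and leaves $|0\rangle|\psi_0\rangle+(-1)^{d\cdot(x_0\oplus x_1)}|1\rangle|\psi_1\rangle$. Decoding undoes the effect of this phase unless $d$ is inadmissible, which has probability at most $2\eta_G$.
\end{proof}

\subsection{Observables for an arbitrary device}\label{sec:obs}

Fix a block size $m$ independent of $\lambda$. A round uses independent pairs $\kappa=(k_l,\td_l)_{l\le m}$. The device receives the public keys, commits to images $Y=(y_l)_{l\le m}$, and is given one of two challenges.
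\begin{itemize}
\item \emph{Preimage challenge.} It returns $(b_l,x_l)_{l\le m}$ to Alice. Her symbol is $Z=(b_1,\dots,b_m)$ if all pairs are valid, and $Z=\perp$ otherwise.
\item \emph{Equation challenge.} It returns $(d_l,u_l)_{l\le m}$. It passes if $\Dec(y_l,d_l,u_l)=0$ for all $l$.
\end{itemize}
Let $\rho_{DE}$ be the incoming state of the device and Eve, which is independent of $\kappa$. Let $\phi=\phi_\kappa$ be the device state after commitment, including the classical register $Y$ and the workspace for both answers.

The preimage answer is produced by an efficient unitary $U$, controlled by $Y$, followed by a measurement of output registers. Let $P_z$ project onto the values of $Y$ and of Alice's output that give $Z=z$, and set $\Pi_z=U^\dagger P_zU$. These projectors do not measure the Bobs' outputs. The equation challenge and its verification define a POVM $\{M_+,M_-\}$, where $+$ means pass. Put
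\[
\omega_p=\E_\kappa\sum_{z\ne\perp}\Tr[\Pi_z\phi],\qquad\omega_e=\E_\kappa\Tr[M_+\phi].
\]

Let $\hat E$ be the canonical purifying system of $\phi$. For fixed $\kappa$, a channel on $\hat E$ produces both $E$ and a copy of $Y$, since these registers extend $\phi$. Up to a common transpose, the marginal on $\hat E$ is $\phi$, and its part corresponding to $Z=z$ is
\begin{equation}\label{eq:purif}
\phi^z=\phi^{1/2}\Pi_z\phi^{1/2}.
\end{equation}

\section{The DI-CKA Protocol}\label{sec:protocol}

\subsection{Model and trust boundary}\label{sec:model}

All interfaces, with their memory and mutual communication, form one QPT device. Eve prepares its initial state and reads the public transcript. She has no other access to the device or to its private answers, during or after the execution.

We give Eve one power beyond those in~\cite{Cha}. Between rounds she may process her system, depending on the transcript so far, and hand qubits to the device, within its polynomial memory bound. She may thus be the source of each round's entanglement. Nothing passes from her to the device while a round is in progress.

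\subsection{Protocol}

\begin{protocol}\label{prot}
\textbf{Parameters.} Fix the block size $m$, a polynomial number $n$ of rounds, a test probability $\gamma\in(0,1)$, a message length $c$, thresholds $n_G,n_F,n_T$, a reconciliation length $L_{\rm EC}$, and a key length $\ell$.

\smallskip\noindent\textbf{Set-up (optional).} The users relay polynomially many public messages between their interfaces.

\smallskip\noindent\textbf{Challenge--response phase.} For $i=1,\dots,n$:
\begin{enumerate}
\item Alice samples a fresh $\kappa_i$, gives the public keys to the device, and receives $m$ images.
\item She samples and announces $T_i\in\{0,1\}$, with $\Pr[T_i=1]=\gamma$.
\item If $T_i=0$, the device answers the preimage challenge. Alice privately records $Z_i$, and Bob $j$ privately records a string $B_{j,i}\in\{0,1\}^m$ from his interface.
\item If $T_i=1$, the users relay a total of $c$ public bits between the interfaces, on a fixed schedule. Alice's interface then answers the equation challenge. She records the verdict and sets $Z_i=\perp$.
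\end{enumerate}

\noindent\textbf{Parameter estimation.} After round $n$, abort unless at least $n_G$ rounds have $Z_i\ne\perp$, at most $n_F$ tests failed, and at most $n_T$ rounds were tests.

\smallskip\noindent\textbf{Post-processing.} Alice broadcasts a reconciliation message computed from $Z^n$, $T^n$, and fresh public randomness. Each Bob forms an estimate of $Z^n$. Alice then broadcasts a fresh pairwise independent hash of $Z^n$ of length $\lceil\log(N/\varepsilon_{\rm corr})\rceil$, and the users abort if any estimate fails this check. The two messages have $L_{\rm EC}$ bits in total, not counting seeds. Finally, all users hash to $\ell$ bits with a fresh public pairwise independent function.
\end{protocol}

Unlike~\cite{Cha}, the protocol opens no preimage rounds, since Alice can check every preimage herself. The parity test of~\cite{Cha} corresponds to $m=1$ and $c=N-1$: each Bob's Hadamard outcome is relayed and added to Alice's bit $u$.

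\subsection{Main theorems}

For $s\in(0,1)$ and $\theta\in(0,1-2^{-m}]$, define
\begin{equation}\label{eq:params}
\mu=2^m(1-\theta),\qquad r=\frac{\theta}{(2^m-1)(1-\theta)},\qquad\xi=(1-s)\bigl(r^{-s/(1-s)}-1\bigr).
\end{equation}
Then $1\le\mu\le2^m$, $0<r\le1$, and $\xi\ge0$.

\begin{theorem}[Finite-size security]\label{thm:main}
Choose $s$ and $\theta$ with $(1-\gamma)\xi<\gamma$, and put
\[
t_+=\log\mu,\qquad t_-=-\frac1s\log\Bigl(1-\frac{1-\gamma}{\gamma}\,\xi\Bigr).
\]
Suppose that
\begin{equation}\label{eq:length}
\ell\le t_+n_G-t_-n_F-(c+1)n_T-L_{\rm EC}-\frac{1+s}{s}\log\frac1{\varepsilon_{\rm sec}}-1.
\end{equation}
Then, for every QPT device, Protocol~\ref{prot} is $\varepsilon_{\rm corr}$-correct, and it is $\varepsilon_{\rm sec}$-secret whenever $2^{m+1}n\eta(\lambda)\le1$. Here $\eta$ is the negligible function of Lemma~\ref{lem:ahb}, so the last condition holds for all large $\lambda$.
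\end{theorem}

For the second theorem, fix $N$ and an $N$-partite state $\rho$.

\begin{definition}[Key capacities]
The \emph{distillable key} $K(\rho)$ is the supremum of the rates $R>0$ with the following property. For every $\epsilon>0$ there are integers $q\ge1$ and $m\ge\max\{Rq,1/\epsilon\}$, and a finite protocol of trusted local operations and public communication that turns $\rho^{\otimes q}$ into $m$-bit keys. Its output must be within trace distance $\epsilon$ of identical uniform keys independent of Eve, who holds a purification and the transcript.

The \emph{computational DI capacity} $\KDI(\rho)$ is the supremum of the rates $R>0$ for which there is a protocol for classical polynomial-time users, with key length $\ell(\lambda)\to\infty$, such that:
\begin{enumerate}
\item its correctness and secrecy errors are negligible for every device of Section~\ref{sec:model};
\item its completeness error is negligible for some $N$ QPT components that start with at most $\ell/R$ copies of $\rho$, act locally, and communicate only through the public transcript.
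\end{enumerate}
An empty supremum is zero.
\end{definition}

Call $\rho$ \emph{distillable} if, for every Bob, local operations and classical communication among the $N$ parties can turn copies of $\rho$ into an arbitrarily good Bell pair between Alice and that Bob.

\begin{theorem}[Key capacity]\label{thm:capacity}
Every state satisfies $\KDI(\rho)\le K(\rho)$. Every distillable state satisfies $\KDI(\rho)=K(\rho)$, and Protocol~\ref{prot} attains all smaller rates.
\end{theorem}

\section{Adaptive Hardcore Bits for a Block}\label{sec:ahb}

The following lemma is our only use of computational hardness.

\begin{lemma}\label{lem:ahb}
For every QPT device there is a negligible $\eta$ such that, in every round and for every incoming state,
\begin{equation}\label{eq:ahb}
\E_\kappa\sum_{z\ne\perp}\Tr[M_+\Pi_z\phi\Pi_z]\le2^{-m}\omega_p+\eta.
\end{equation}
\end{lemma}

\begin{proof}
Consider the following experiment. Run the commitment, apply $U$, measure Alice's preimage answer, apply $U^\dagger$, and run the equation response, simulating any relayed messages. None of these steps needs a trapdoor. Let $W_l$ be the event that all $m$ preimages are valid and the first $l$ equation answers decode to $0$. Then $\Pr[W_0]=\omega_p$. By~\eqref{eq:dec}, a valid answer is determined by $Z$ and the classical register $Y$. The branch with $Z=z\ne\perp$ therefore leaves the state $\Pi_z\phi\Pi_z$, so $\Pr[W_m]$ is the left side of~\eqref{eq:ahb}.

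Define an AHB adversary $\mathcal A_l$ whose advice is the incoming device state and the round number. It puts its challenge key in position $l$, samples the other keys with their trapdoors, and runs the experiment. It can decide $W_{l-1}$ without $\td_l$. If $W_{l-1}$ holds and $(d_l,u_l)$ has the right format, it outputs $(b_l,x_l,d_l,u_l)$. Otherwise it outputs a fixed triple and a fresh uniform bit, which contributes nothing to its advantage.

By~\eqref{eq:dec} and Assumption~\ref{ass},
\[
\Pr[W_l]-\Pr[W_{l-1}\wedge\Dec(y_l,d_l,u_l)=1]\le\eta,
\]
where $\eta$ is the largest of the negligible bounds for $\mathcal A_1,\dots,\mathcal A_m$. These two events are disjoint subsets of $W_{l-1}$. Hence $\Pr[W_l]\le(\Pr[W_{l-1}]+\eta)/2$, and induction on $l$ gives~\eqref{eq:ahb}.
\end{proof}

\section{Single-Round Entropy}\label{sec:single}

Give the outcomes the weights $\mu_z=\mu$ for $z\ne\perp$ and $\mu_\perp=1$, and define the reweighted measured state
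\[
\chi=\sum_z\mu_z\,\Pi_z\phi\Pi_z .
\]
Its support contains that of $\phi$.

\begin{lemma}[Weighted R\'enyi bound]\label{lem:renyi}
Let $\rho_E^{z|\kappa}$ be Eve's subnormalized state when the preimage challenge yields $z$. For every incoming state and all parameters as in~\eqref{eq:params},
\begin{equation}\label{eq:renyi}
\E_\kappa\sum_z\mu_z^s\,\cR(\rho_E^{z|\kappa}\|\rho_E)\le\E_\kappa\Tr[\phi^{1-s}\chi^s]\le1+\xi(1-\omega_e)+s2^m\eta.
\end{equation}
\end{lemma}

\begin{proof}
\emph{From Eve to the device.} Fix $\kappa$. By~\eqref{eq:purif} and Lemma~\ref{lem:tools}(a),(b),
\[
\cR(\rho_E^{z|\kappa}\|\rho_E)\le\cR(\phi^z\|\phi)\le\Tr[(\phi^z)^{1+s}\phi^{-s}]=\Tr[\phi^{1-s}(\Pi_z\phi\Pi_z)^s].
\]
The equality uses $(X^\dagger X)^{1+s}=X^\dagger(XX^\dagger)^sX$ with $X=\Pi_z\phi^{1/2}$. The operators $\Pi_z\phi\Pi_z$ have orthogonal supports, so $\sum_z\mu_z^s(\Pi_z\phi\Pi_z)^s=\chi^s$. This proves the first inequality.

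\emph{Applying the equation test.} Put $p_\pm=\Tr[M_\pm\phi]$ and $q_\pm=\Tr[M_\pm\chi]$. Lemma~\ref{lem:tools}(c) and the inequality $a^{1-s}b^s\le(1-s)a+sb$ give
\begin{align*}
\Tr[\phi^{1-s}\chi^s]&\le p_+^{1-s}q_+^s+\bigl(r^{-s/(1-s)}p_-\bigr)^{1-s}(rq_-)^s\\
&\le(1-s)+\xi p_-+s(q_++rq_-).
\end{align*}
The last expression is affine in the probabilities, so only their averages over $\kappa$ matter.

\emph{Using hardness.} We have $\E_\kappa p_-=1-\omega_e$ and $M_++rM_-=rI+(1-r)M_+\le I$. Apply Lemma~\ref{lem:ahb} to the valid part of $\chi$, and bound the invalid part by its trace:
\[
\E_\kappa(q_++rq_-)\le\mu\bigl[r\omega_p+(1-r)(2^{-m}\omega_p+\eta)\bigr]+(1-\omega_p).
\]
By~\eqref{eq:params}, $\mu[r+(1-r)2^{-m}]=1$. The right side is thus at most $1+2^m\eta$, which proves the second inequality.
\end{proof}

For $\omega_p>0$, define
\begin{equation}\label{eq:g}
g_m(\omega_p,\omega_e)=\omega_p\bigl[m-h(\theta_*)-\theta_*\log(2^m-1)\bigr],\qquad\theta_*=\min\Bigl\{\frac{1-\omega_e}{\omega_p},\,1-2^{-m}\Bigr\},
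\end{equation}
and put $g_m(0,\omega_e)=0$. Then
\begin{equation}\label{eq:sup}
g_m(\omega_p,\omega_e)=\sup_{0<\theta\le1-2^{-m}}\bigl[\omega_p\log\mu-(1-\omega_e)\log(1/r)\bigr].
\end{equation}
Indeed, the derivative of the bracket has the sign of $1-\omega_e-\omega_p\theta$, and letting $\theta$ tend to $\theta_*$ gives~\eqref{eq:g}.

\begin{theorem}[Exact single-round entropy]\label{thm:single}
Every QPT device and incoming state satisfy
\[
H(Z|EY\kappa)\ge g_m(\omega_p,\omega_e)-2^{m+1}\eta.
\]
Conversely, for all $\omega_p,\omega_e\in[0,1]$, some QPT device and incoming state have preimage success $\omega_p$, equation success at least $\omega_e-m\nu$, and $H(Z|EY\kappa)\le g_m(\omega_p,\omega_e)$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Put $\bar\phi=\sum_z\Pi_z\phi\Pi_z$. The operators $\phi^z$ and $\Pi_z\phi\Pi_z$ have the same nonzero eigenvalues, so $H(Z|\hat E)=H(\bar\phi)-H(\phi)$ for fixed $\kappa$. Since $\log\chi$ is block diagonal,
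\[
\E_\kappa\Tr[\phi(\log\chi-\log\phi)]=\omega_p\log\mu-H(Z|\hat E\kappa).
\]
Both sides of the second inequality in~\eqref{eq:renyi} tend to $1$ as $s\to0$. Subtract $1$, divide by $s\ln2$, and take this limit. We obtain
\[
\omega_p\log\mu-H(Z|\hat E\kappa)\le(1-\omega_e)\log(1/r)+2^m\eta/\ln2.
\]
Now use $H(Z|EY\kappa)\ge H(Z|\hat E\kappa)$ and~\eqref{eq:sup}.

\emph{Matching attack.} The device and Eve share a classical flag. With probability $1-\omega_p$, the device commits to $|+\rangle^{\otimes m}$, answers the equation challenge honestly, and refuses the preimage challenge. Then $Z=\perp$ has no entropy.

With probability $\omega_p$, it commits to the Hadamard basis state labeled by a random $a\in\{0,1\}^m$ and answers both challenges honestly. Here $a=0$ with probability $1-\theta_*$, and otherwise $a$ is uniform over the nonzero strings. Eve purifies this mixture. The identity $H(Z|\hat E)=H(\bar\phi)-H(\phi)$, applied to these $m$ qubits, shows that $Z$ has entropy $m-H(a)$ given Eve.

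Altogether $H(Z|E)=g_m(\omega_p,\omega_e)$, and conditioning on $Y\kappa$ cannot increase it. By Proposition~\ref{prop:honest}, the test fails with probability at most $\omega_p\theta_*+m\nu\le1-\omega_e+m\nu$.
\end{proof}

\section{Multi-Round Composition}\label{sec:multi}

Let $S_i=(\kappa_i,T_i)$. Let $O_i$ be $Z_i$ in a generation round. In a test round, let it be the verdict together with the $c$ relayed bits. Define
\[
F(o)=\begin{cases}2^{st_+}&\text{for a valid generation symbol},\\ 2^{-st_-}&\text{for a failed test},\\ 1&\text{otherwise}.\end{cases}
\]
For a positive operator $A_{DE}$, write $A_E^{o|S}$ for the result of running one round with setting $S$, selecting the outcome $o$, and tracing out everything but $E$.

\begin{lemma}[One step]\label{lem:step}
Every positive $A_{DE}$ satisfies
\[
\E_S\sum_oF(o)\Tr\bigl[(A_E^{o|S})^\alpha\bigr]\le(1+s2^m\eta)\Tr[A_E^\alpha].
\]
\end{lemma}

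\begin{proof}
Assume $A\ne0$ and consider the state $\rho_{DE}=A_E^{s/2}A_{DE}A_E^{s/2}/\Tr[A_E^\alpha]$. Its marginal is $\rho_E=A_E^\alpha/\Tr[A_E^\alpha]$. The round does not act on $E$, so
\[
\cR(\rho_E^{o|S}\|\rho_E)=\Tr\bigl[(A_E^{o|S})^\alpha\bigr]/\Tr[A_E^\alpha].
\]
Lemma~\ref{lem:renyi} applies to $\rho$, because it allows arbitrary incoming states. It bounds the generation terms. For the test terms, use $\rho_E^{o|S}\le\rho_E$ and Lemma~\ref{lem:tools}(d). With $\omega_e$ evaluated on $\rho$, this gives
\begin{align*}
\E_S\sum_oF(o)\cR(\rho_E^{o|S}\|\rho_E)
&\le(1-\gamma)\bigl[1+\xi(1-\omega_e)+s2^m\eta\bigr]+\gamma\Bigl[1-\frac{1-\gamma}{\gamma}\xi(1-\omega_e)\Bigr]\\
&\le1+s2^m\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A wrong estimate passes the hash check with probability at most $\varepsilon_{\rm corr}/N$. A union bound proves correctness. For secrecy, give Eve the set-up transcript and regard the state after set-up as the initial state.

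\emph{Accumulation.} For a history $\mathbf h=(S^i,o^i)$, let $\rho^{\mathbf h}_{DE}$ be the subnormalized state whose trace is the probability of $o^i$ given $S^i$. Define a normalized state $\sigma_E^{\mathbf h}$ by starting from Eve's initial marginal, applying the channels she would use on this history, and discarding the qubits she hands over. This state depends only on the public part of $\mathbf h$. By induction, $\rho_E^{\mathbf h}\le\sigma_E^{\mathbf h}$. Put
\[
\Phi_i=\E_{S^i}\sum_{o^i}\Bigl(\prod_{j\le i}F(o_j)\Bigr)\cR(\rho_E^{\mathbf h}\|\sigma_E^{\mathbf h}).
\]
Initially $\Phi_0=1$. An action of Eve applies the same channel to both arguments, so it cannot increase this quantity. For a round, apply Lemma~\ref{lem:step} to each history with
\[
A_{DE}=(\sigma_E^{\mathbf h})^{-s/(2\alpha)}\rho_{DE}^{\mathbf h}(\sigma_E^{\mathbf h})^{-s/(2\alpha)}.
\]
This is legitimate because the next setting is independent of the history. Therefore
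\begin{equation}\label{eq:potential}
\Phi_n\le(1+s2^m\eta)^n\le e^{s/2}\le2^s.
\end{equation}

\emph{Leakage.} Let $\Omega_0$ be the event that parameter estimation accepts. On $\Omega_0$ we have $\prod_jF(o_j)\ge2^{st}$, where $t=t_+n_G-t_-n_F$. Let $S$ collect $S^n$ and the independent seeds for reconciliation and verification. On $\Omega_0$, concatenate the test outcomes and Alice's two messages, with padding, into a string $C'$ of $L=(c+1)n_T+L_{\rm EC}$ bits.

For fixed $S$, the map $o^n\mapsto(Z^n,C')$ is injective, and $\sigma_E^{\mathbf h}$ depends only on $(S,C')$. Define the state
\[
\hat\sigma=\sum_{S,C'}\Pr[S]\,2^{-L}\,|S,C'\rangle\langle S,C'|\otimes\sigma_E^{S,C'},
\]
choosing any state on $E$ for pairs that cannot occur. Since $\cR$ is additive over orthogonal blocks, \eqref{eq:potential} gives
\[
\cR(\rho^{\Omega_0}_{Z^nSC'E}\|I\otimes\hat\sigma)=2^{sL}\,\E_S\sum_{o^n:\,\Omega_0}\cR(\rho_E^{\mathbf h}\|\sigma_E^{\mathbf h})\le2^{s(L+1-t)}.
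\]

\emph{Extraction.} Since $\Omega\subseteq\Omega_0$, we have $\rho^\Omega\le\rho^{\Omega_0}$ on these registers. The same bound thus holds for $\rho^\Omega$, by Lemma~\ref{lem:tools}(a). On $\Omega$, the transcript after set-up is a function of $S$, $C'$, and the final hash seed. Lemma~\ref{lem:hash} now bounds the secrecy error by $2^{s(\ell+L+1-t)/\alpha}$, which is at most $\varepsilon_{\rm sec}$ by~\eqref{eq:length}.
\end{proof}

\begin{remark}[Everlasting security]
The conclusion is a trace-distance bound, so no later computation by Eve can weaken it, as in~\cite{MDCA,Cha}. Since $S$ includes the trapdoors, even their publication after the execution is harmless.
\end{remark}

\begin{proposition}[Completeness and asymptotic rate]\label{prop:rate}
Fix $N,m,c,\gamma$ and $\delta>0$, and take $n=\lambda$. Consider an honest device with IID rounds whose success probabilities are at least the constants $\omega_p,\omega_e$ for large $\lambda$. Suppose that the law of $(Z,B_j)$ in a generation round does not depend on $\lambda$, and that $H(Z|B_j)\le H_*$ for every Bob. Then there are parameters with $n_T\le2\gamma n$, polynomial-time post-processing, and all three errors negligible, such that for large $\lambda$
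\begin{equation}\label{eq:rate}
\ell/n\ge(1-\gamma)\bigl[g_m(\omega_p,\omega_e)-H_*\bigr]-\gamma(c+1)-\delta.
\end{equation}
\end{proposition}

\begin{proof}
As $s\to0$, $t_-$ tends to $\frac{1-\gamma}{\gamma}\log(1/r)$. By~\eqref{eq:sup}, we can therefore fix $\theta$ and then $s$ so that
\[
(1-\gamma)\omega_pt_+-\gamma(1-\omega_e)t_-\ge(1-\gamma)g_m(\omega_p,\omega_e)-\delta/2.
\]
For a small constant $0<\delta'\le\gamma$, choose
\[
n_G=((1-\gamma)\omega_p-\delta')n,\qquad n_F=(\gamma(1-\omega_e)+\delta')n,\qquad n_T=(\gamma+\delta')n.
\]
By Hoeffding's inequality, parameter estimation rejects with probability at most $3e^{-2\delta'^2n}$.

For reconciliation we use Slepian--Wolf coding~\cite{SW} with Forney's concatenation~\cite{For}. The symbols $Z_i$ and Bob $j$'s data, including $T_i$, are IID with conditional entropy at most $(1-\gamma)H_*$. Cut $Z^n$ into pieces of length $v=\lceil\log n\rceil$, and send any remainder in the clear. For each piece, Alice sends an independently seeded hash of $\lceil v((1-\gamma)H_*+\delta')\rceil$ bits. Each Bob searches the polynomially many candidates for the conditionally typical one with that hash. He errs with probability $o(1)$, independently across pieces.

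Except with probability $2^{-\Omega(n/\log n)}$, at most a fraction $\delta'$ of his pieces is wrong. View each piece as an element of the field of size $2^{(m+1)v}$. A Reed--Solomon syndrome of $2\lceil\delta'n/v\rceil$ elements then corrects the remaining errors efficiently, for all Bobs at once.

With $\varepsilon_{\rm corr}=\varepsilon_{\rm sec}=2^{-\delta'n}$, we get $L_{\rm EC}\le n[(1-\gamma)H_*+O(\delta')]$. Substituting in~\eqref{eq:length} and taking $\delta'$ small gives~\eqref{eq:rate}.
\end{proof}

\section{The Key Capacity}\label{sec:capacity}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
\emph{Upper bound.} The users and the honest components together carry out a protocol of local operations and public communication on copies of $\rho$. It aborts with negligible probability. Correctness and secrecy hold for this particular device when Eve purifies those copies. Hence it is a trusted protocol of the same rate.

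\emph{Running a trusted protocol coherently.} Now let $\rho$ be distillable. Fix $0<R<K(\rho)$ and $0<\epsilon<1/20$. Choose a trusted protocol that turns $q$ copies into keys of length $m\ge\max\{Rq,1/\epsilon\}$ with error $\epsilon$.

Replace its local operations by isometries. Each component keeps all its auxiliary registers, including copies of its messages and its key, and Eve receives a copy of every message. The result is a pure state on $ABE'$. Here $A$ is Alice's $m$-qubit key register, $B$ is everything else held by the components, and $E'$ is Eve's purification together with the transcript. We call the part $AB$ a \emph{block}.

Since $B$ contains a copy of the key, the marginal on $AE'$ is the classical--quantum output of the trusted protocol. It is $\epsilon$-close to a product $\tau_A\otimes\sigma_{E'}$. By Uhlmann's theorem, there is an isometry $W:B\to A'B'$ after which the state has overlap at least $1-\epsilon$ with $m$ Bell pairs on $AA'$ tensored with a pure state on $B'E'$. Hadamard measurements of $A$ and $A'$ then agree with probability at least $(1-\epsilon)^2\ge1-2\epsilon$.

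\emph{Resources for the tests.} By distillability, some number $q'$ of copies of $\rho$ yields, within trace distance $\epsilon$, a batch of Bell pairs that suffices to teleport all the Bobs' parts of $B$ to Alice. Let $c$ be the number of classical bits this teleportation uses. The constants $q,m,q',c$ are now fixed. Choose $\gamma>0$ with
\[
\gamma\le\epsilon,\qquad2\gamma q'\le\epsilon q,\qquad\gamma(c+1)\le\epsilon m.
\]

\emph{The honest device.} During set-up, the components prepare $n$ blocks and $\lfloor2\gamma n\rfloor$ batches. This uses at most $(1+\epsilon)qn$ copies of $\rho$. In round $i$, Alice's component commits to the register $A$ of block $i$.

If $T_i=0$, all components measure their key registers, and Alice's also returns the preimages. If $T_i=1$, they spend one batch to teleport $B$ to Alice's component. It applies $W$ and measures $A'$ in the Hadamard basis, obtaining $u'\in\{0,1\}^m$. It then measures its commitments in the Hadamard basis, obtaining $(d_l,u_l)_l$, and answers $(d_l,u_l\oplus u'_l)_l$.

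The batches run out only if there are more than $2\gamma n$ tests, and then the protocol aborts anyway. We may therefore analyze completeness with an unlimited supply, which makes the rounds IID. Apart from the commitments, each operation has size independent of $\lambda$. Fixed circuits approximate these operations to total error $\epsilon/2$ per round, so the device is QPT.

\emph{The rate.} For large $\lambda$ we have $m\nu\le\epsilon/2$. Proposition~\ref{prop:honest} then gives $\omega_p=1$, $\omega_e\ge1-4\epsilon$, and $\Pr[B_j\ne Z]\le2\epsilon$. By~\eqref{eq:g}, Fano's inequality, and $1\le\epsilon m$,
\[
g_m(1,1-4\epsilon)\ge m-1-4\epsilon m\ge(1-5\epsilon)m,\qquad H(Z|B_j)\le1+2\epsilon m\le3\epsilon m.
\]
Proposition~\ref{prop:rate} with $\delta=\epsilon m$ yields $\ell\ge(1-11\epsilon)mn$. Its security guarantee comes from Theorem~\ref{thm:main}, so it covers devices that deviate during set-up or teleportation. The rate per copy is at least $R(1-11\epsilon)/(1+\epsilon)$. Let $\epsilon\to0$ and $R\to K(\rho)$.
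\end{proof}

\begin{remark}[Beyond entanglement distillation]
There are distillable private states with one bit of key and arbitrarily little distillable entanglement~\cite{HHHO}. They have $\KDI\ge1$, whereas a protocol that takes its key from distilled Bell pairs has rate near zero.
\end{remark}

\begin{remark}[Why distillability is assumed]\label{rem:ppt}
An argument of Christandl, Ferrara, and Horodecki~\cite{CFH} carries over to this model. Let $N=2$ and suppose that the partial transpose $\rho^\Gamma$ is also a state. Conjugating every operation of Bob's honest component gives a QPT device with the same classical behavior on $\rho^\Gamma$. Hence $\KDI(\rho)\le\KDI(\rho^\Gamma)\le K(\rho^\Gamma)$. They exhibit states with $K(\rho^\Gamma)<K(\rho)$, so the equality in Theorem~\ref{thm:capacity} fails for some undistillable states.
\end{remark}

\section{Honest Noise and Rate Comparison}\label{sec:noise}

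We return to the honest device of~\cite{Cha}, which needs no set-up and no joint processing of several copies.

\begin{corollary}[The BB84 rate]\label{cor:bb84}
Let the components share one copy of a fixed $N$-qubit state per round. Let $Q_X\le1/2$ be the probability that its Hadamard outcomes have odd parity. Let $Q_j$ be the probability that the computational-basis outcomes of Alice and Bob $j$ differ. Then Protocol~\ref{prot} attains every rate below $1-h(Q_X)-\max_jh(Q_j)$.
\end{corollary}

\begin{proof}
Take $m=1$ and $c=N-1$. Alice's component commits to its qubit. The Bobs' components measure in the computational basis if $T_i=0$. If $T_i=1$, they measure in the Hadamard basis, and their outcomes are added to Alice's bit $u$. Proposition~\ref{prop:honest} gives $\omega_p=1$, $\omega_e\ge1-Q_X-\nu$, and $H(Z|B_j)\le h(Q_j)$. Apply Proposition~\ref{prop:rate}, use the continuity of $g_1(1,\cdot)$, and let $\gamma,\delta\to0$.
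\end{proof}

\paragraph{Noise tolerance.}
In the noise model of~\cite{Cha}, each Bob's share of a GHZ state is replaced by a maximally mixed qubit with probability $2Q$. This flips his outcome with probability $Q$ in either basis. The rate in Corollary~\ref{cor:bb84} becomes
\begin{equation}\label{eq:depol}
1-h\Bigl(\frac{1-(1-2Q)^{N-1}}2\Bigr)-h(Q).
\end{equation}
Table~\ref{tab} compares the tolerated noise.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
&$N=2$&$N=3$&$N=5$&$N=10$\\
\midrule
Chakraborty~\cite{Cha}&$1.3\times10^{-10}$&$6.4\times10^{-11}$&$3.2\times10^{-11}$&$1.4\times10^{-11}$\\
This work&$0.11$&$0.079$&$0.054$&$0.033$\\
\bottomrule
\end{tabular}
\caption{Tolerated error rate $Q$. The first row gives the largest upper bounds listed in~\cite[Table~1]{Cha}. The second gives values at which direct substitution shows that~\eqref{eq:depol} is positive.}\label{tab}
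\end{table}

\paragraph{Noise in Alice's component.}
Suppose that Alice's component loses its registers after commitment with probability $p$. It then refuses the preimage challenge and answers the equation challenge at random. For $Q=0$ we have $\omega_p=1-p$, $\omega_e\ge1-p/2-\nu$, and $H_*=h(p)$. At $p=0.1$, the limiting rate in~\eqref{eq:rate} is $0.9\,[1-h(1/18)]-h(0.1)>0.15$. The protocol of~\cite{Cha} aborts with probability tending to one for every constant $p>0$.

\paragraph{Finite size.}
Take $N=2$, $m=c=1$, $Q=0.03$, $n=10^6$, and $\gamma=0.05$. The choices $\theta=1/33$ and $s=1/501$ give $\mu=64/33$ and $r=1/32$, so $t_+>0.955$ and $t_-<103$. The thresholds $n_G=948{,}500$, $n_T=51{,}500$, and $n_F=1{,}700$ are each more than five standard deviations from the honest mean. Allow $L_{\rm EC}=210{,}000$, which is over $13\%$ above the Shannon limit. For $\varepsilon_{\rm sec}=10^{-10}$, \eqref{eq:length} permits a key of $400{,}000$ bits, provided that $\eta\le2.5\times10^{-7}$.

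\paragraph{Collective processing.}
The same $N-1$ links can instead carry halves of Bell pairs. The resulting states are distillable for $Q<1/3$~\cite{BBPSSW} and separable for $1/3\le Q\le1/2$. With trusted devices, Alice can send a common key under one-time pads made from pairwise keys. Theorem~\ref{thm:capacity} therefore gives a computational DI rate at least equal to the distillable key of one link, for every $N$. The noise threshold of this network is exactly $1/3$, as it is with trusted devices.

\end{document}
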